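\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\EU}{\mathrm{EUCP}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\dx}{\mathrm{Dix}}
\newcommand{\dxbar}{\overline{\mathrm{Dix}}}
\newcommand{\mg}{\mathrm{Mag}}
\newcommand{\mgbar}{\overline{\mathrm{Mag}}}
\newcommand{\M}{\mathrm{Max}}
\newcommand{\Gl}{\mathrm{Glimm}}
\DeclareMathOperator{\ds}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dixmier and Magajna elements]{Dixmier and Magajna elements of a C*-algebra: membership, density and closedness}
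\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dixmier elements of a unital C*-algebra are those whose unitary averages accumulate at a central element. Magajna elements are defined likewise, using unital completely positive elementary operators. Archbold, Gogi\'c and Robert described the selfadjoint elements of each kind, and the elements whose averages come arbitrarily close to the centre. We characterize all Dixmier and Magajna elements, and we compute the distance from any element to either set. This gives positive answers to two density questions of these authors. We also determine when the two sets are closed, provided that $\ell^\infty$ is not a quotient of the centre, and so in particular for all separable algebras. Examples show that the restriction on the centre is optimal, and that both sets can be meagre in their closures.
\end{abstract}

\maketitle

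\section{Introduction}

Let $A$ be a unital $C^*$-algebra and $Z(A)$ its centre. Write $\Av(A)$ for the convex hull of the inner automorphisms of $A$, and $\EU(A)$ for the larger set of maps
\[
x\mapsto \sum_{j=1}^n a_j^*xa_j,\qquad\text{where } a_j\in A,\quad \sum_{j=1}^n a_j^*a_j=1.
\]
The norm closures of the orbits of $a\in A$ under these two semigroups are its \emph{Dixmier set} $D_A(a)$ and its \emph{Magajna set} $M_A(a)$. The algebras in which every Dixmier set meets the centre were determined by Haagerup and Zsid\'o \cite{HZ} in the simple case, and by Archbold, Robert and Tikuisis \cite{ART} in general. Magajna \cite{Mag} proved that every $M_A(a)$ meets the centre precisely when $A$ is weakly central, that is, when $Z(A)$ separates the maximal ideals of $A$.

Archbold, Gogi\'c and Robert \cite{AGR} took up the corresponding questions for a single element. They introduced the sets
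\begin{align*}
\mg(A)&=\{a: M_A(a)\cap Z(A)\neq\varnothing\}, & \mgbar(A)&=\{a:\ds(M_A(a),Z(A))=0\},\\
\dx(A)&=\{a: D_A(a)\cap Z(A)\neq\varnothing\}, & \dxbar(A)&=\{a:\ds(D_A(a),Z(A))=0\}.
\end{align*}
For a Glimm ideal $N$, let $\Psi_a(N)$ be the intersection of the numerical ranges $W_M(a)$ of $a$ in the simple quotients $A/M$ with $M\supseteq N$. Let $\Phi_a(N)$ consist of those points of $\Psi_a(N)$ that equal $\tau(a+N)$ for every tracial state $\tau$ of $A/N$. The main results of \cite{AGR}, Theorems 3.3 and 4.4, say that $a\in\mgbar(A)$ if and only if no $\Psi_a(N)$ is empty, and that $a\in\dxbar(A)$ if and only if no $\Phi_a(N)$ is empty. For selfadjoint $a$ the same conditions characterize membership in $\mg(A)$ and $\dx(A)$, but already for normal $a$ they do not. This leaves three questions. Which elements belong to $\mg(A)$ and $\dx(A)$? Are these sets dense in $\mgbar(A)$ and $\dxbar(A)$? For which algebras can selfadjointness be dropped? The second question is posed in \cite[Problems 3.10 and 4.9]{AGR}.

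We answer the first question in Theorems \ref{thm:magchar} and \ref{thm:dixchar}. An arbitrary element $a$ belongs to $\mg(A)$ if and only if, for every $N$, the set $\Psi_a(N)$ is non-empty and
\[
\ds(\Psi_a(N_1),\Psi_a(N_2))\to0\quad\text{as }N_1,N_2\to N.
\]
Here $\ds$ is the infimum of the distances between points of the two sets. The same holds for $\dx(A)$ and $\Phi_a$. The displayed condition is the $2$-lower semicontinuity of Deutsch and Kenderov \cite{DK}. It yields continuous selections for maps whose values are compact intervals in $\R$, but not for general convex-valued maps into the plane \cite{Beer}, where one has to iterate the operation of taking lower limits \cite{Brown}. It suffices here because $\Psi_a$ can lose lower semicontinuity only along a line.

The answer to the second question is positive. More precisely, Theorem \ref{thm:magdist} states that for every $a\in A$,
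\[
\ds(a,\mg(A))=\ds(M_A(a),Z(A))=\max_{N}\,\min_{\lambda\in\C}\,\sup_{M\supseteq N}\ds(\lambda,W_M(a)).
\]
Theorem \ref{thm:dixdist} is the analogous formula for $\dx(A)$. The descriptions of $\mgbar(A)$ and $\dxbar(A)$ in \cite{AGR} amount to saying that the last two numbers vanish together.

For the third question, let $E$ be the set of Glimm ideals that lie in more than one maximal ideal, and $Y$ the set of those annihilated by a tracial state. Suppose that $\ell^\infty$ is not a quotient $C^*$-algebra of $Z(A)$, as is the case when $A$ is separable. We prove that $\mg(A)$ is closed exactly when $E$ satisfies a finiteness condition which we call thinness, and that $\dx(A)$ is closed exactly when $E\setminus Y$ is thin (Theorems \ref{thm:magclosed} and \ref{thm:dixclosed}). If $A$ has two orthogonal full positive elements, thin just means finite. Thinness is sufficient with no assumption on the centre, but its necessity fails for every centre that we have excluded (Example \ref{ex:beta}). For those centres we do not obtain a structural criterion. Finally, Example \ref{ex:meagre} is a separable algebra in which $\mg(A)$ and $\dx(A)$ are meagre in their common closure, so density cannot be strengthened to genericity.

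The proofs use the distance formulas of \cite{ART,AGR}, Michael's selection theorem \cite{Mic}, and the telescoping sum from the proof of the mean ergodic theorem. Our constructions of non-Magajna elements develop the idea of \cite[Example 3.7]{AGR}, where two numerical ranges are segments meeting in one point.

\section{Preliminaries}

Throughout, $A$ is a unital $C^*$-algebra and ideals are closed and two-sided. The \emph{Glimm ideals} of $A$ are the ideals generated by the maximal ideals of $Z(A)$. They form a compact Hausdorff space $\Gl(A)$, and the formula $z+N=\widehat z(N)1+N$ identifies $Z(A)$ with $C(\Gl(A))$. The space $\M(A)$ of maximal ideals is compact in the hull-kernel topology. Each maximal ideal contains exactly one Glimm ideal, and this defines a continuous surjection $\M(A)\to\Gl(A)$. We write $\M^N(A)$ for its fibre over $N$, and $T_N$ for the set of tracial states of $A$ that vanish on $N$. Put
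\[
E:=\{N:\M^N(A)\text{ has more than one element}\},\qquad Y:=\{N:T_N\neq\varnothing\}.
\]
By the Cauchy--Schwarz inequality, a tracial state $\tau$ lies in $T_N$ if and only if $\tau(z)=\widehat z(N)$ for all $z\in Z(A)$. The pairs $(N,\tau)$ with $\tau\in T_N$ therefore form a compact set. In particular $Y$ is closed, as in \cite[Lemma 4.1]{AGR}.

For $a\in A$ and $M\in\M(A)$, let $W_M(a)$ be the set of values at $a$ of the states that vanish on $M$. It is compact and convex, and it contains the spectrum of $a+M$. For $N\in\Gl(A)$ and $\lambda\in\C$, define
\begin{align*}
m_a(N,\lambda)&:=\sup\{\ds(\lambda,W_M(a)):M\in\M^N(A)\},\\
d_a(N,\lambda)&:=\sup\big(\{m_a(N,\lambda)\}\cup\{|\lambda-\tau(a)|:\tau\in T_N\}\big).
\end{align*}
Both functions are convex in $\lambda$, are $1$-Lipschitz in $\lambda$ and in $a+N$, and are at least $|\lambda|-\|a\|$. Their zero sets in $\lambda$ are the compact convex sets
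\[
\Psi_a(N)=\bigcap_{M\in\M^N(A)}W_M(a),\qquad
\Phi_a(N)=\{\lambda\in\Psi_a(N):\tau(a)=\lambda\text{ for all }\tau\in T_N\}.
\]
Thus $\Phi_a=\Psi_a$ outside $Y$, while $\Phi_a(N)$ has at most one point if $N\in Y$. Taking the distance to the empty set to be infinite, we have
\begin{equation}\label{eq:offE}
m_a(N,\lambda)\leq\ds(\lambda,\Psi_a(N)),\quad\text{with equality if }N\notin E.
\end{equation}

We need the formulas for the distance between two Magajna sets, or two Dixmier sets, only when one of the two elements is central. (For Dixmier sets of tuples, see \cite{CRS}.)

\begin{theorem}[{\cite[Lemma 3.6]{AGR}, \cite[Theorem 4.12]{ART}}]\label{thm:known}
For $a\in A$ and $z\in Z(A)$,
\[
\ds(z,M_A(a))=\sup_N m_a(N,\widehat z(N)),\qquad \ds(z,D_A(a))=\sup_N d_a(N,\widehat z(N)).
\]
In particular, the central elements of $M_A(a)$ and of $D_A(a)$ correspond to the continuous selections of $\Psi_a$ and of $\Phi_a$, respectively.
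\end{theorem}

\begin{lemma}\label{lem:usc}
The functions $m_a(\cdot,\lambda)$ and $d_a(\cdot,\lambda)$ are upper semicontinuous. Hence, if $N_\alpha\to N$, then $m_a(N_\alpha,\lambda)\to0$ for all $\lambda\in\Psi_a(N)$, and $d_a(N_\alpha,\lambda)\to0$ for all $\lambda\in\Phi_a(N)$.
\end{lemma}

\begin{proof}
The set-valued map $M\mapsto W_M(a)$ is lower semicontinuous \cite[Lemma 4.7]{ART}. So $\{M:\ds(\lambda,W_M(a))\geq s\}$ is closed in $\M(A)$, and its image $K_s$ in $\Gl(A)$ is compact. It follows that $\{N:m_a(N,\lambda)\geq r\}=\bigcap_{s<r}K_s$ is closed. For the tracial term, argue in the same way with the compact set of pairs $(N,\tau)$ such that $\tau\in T_N$ and $|\lambda-\tau(a)|\geq s$.
\end{proof}

Let $X$ be a compact Hausdorff space, and let $\Theta$ assign to each $x\in X$ a compact convex subset of a fixed disc in $\C$. The \emph{lower limit} of $\Theta$ is
\[
\Theta'(x):=\{\lambda\in\C:\ds(\lambda,\Theta(y))\to0\text{ as }y\to x\}.
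\]
The value $y=x$ is allowed in all such limits, so $\Theta'(x)\subseteq\Theta(x)$. The map $\Theta$ is lower semicontinuous (l.s.c.) precisely when $\Theta'=\Theta$. By Michael's theorem \cite{Mic}, if $\Theta$ is l.s.c.\ with non-empty values, then it has a continuous selection through each point of its graph.

When $\Theta$ has non-empty values, let $\mathcal C(x)$ be the family of all limits, in the Hausdorff metric, of nets $\Theta(x_\alpha)$ with $x_\alpha\to x$. It contains $\Theta(x)$. The non-empty compact convex subsets of a closed disc form a compact metric space. Consequently $\Theta'(x)=\bigcap\mathcal C(x)$, and the members of $\mathcal C(x)$ intersect pairwise if and only if $\ds(\Theta(y_1),\Theta(y_2))\to0$ as $y_1,y_2\to x$.

\section{The set $\mg(A)$ and its closure}

We begin by describing all Magajna elements.

\begin{theorem}\label{thm:magchar}
For any $a\in A$ the following conditions are equivalent:
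\begin{itemize}
\item[(i)] $a\in\mg(A)$.
\item[(ii)] $\Psi_a'(N)\neq\varnothing$ for every $N\in\Gl(A)$.
\item[(iii)] For every $N\in\Gl(A)$, we have $\Psi_a(N)\neq\varnothing$ and $\ds(\Psi_a(N_1),\Psi_a(N_2))\to0$ as $N_1,N_2\to N$.
\end{itemize}
When they hold, $\Psi_a'(N)=\{\widehat z(N):z\in M_A(a)\cap Z(A)\}$ for every $N$.
\end{theorem}

The proof rests on two lemmas. The first restricts the ways in which $\Psi_a$ can jump.

\begin{lemma}\label{lem:line}
Let $N_\alpha\to N$ in $\Gl(A)$. Suppose that the sets $\Psi_a(N_\alpha)$ are non-empty and converge to a compact convex set $C$ in the Hausdorff metric. Then either $\Psi_a(N)\subseteq C$, or $\Psi_a(N)\cup C$ is contained in a line.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $\Psi_a(N)\cup C$, and suppose that it is not contained in a line. Then $K$ is the closure of its interior. The functions $m_a(N_\alpha,\cdot)$ tend to zero pointwise on $\Psi_a(N)$ by Lemma \ref{lem:usc}, and on $C$ by \eqref{eq:offE}. As they are convex and $1$-Lipschitz, they tend to zero uniformly on $K$.

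Suppose that $K$ contains the closed disc with centre $\mu$ and radius $r>0$. If a compact convex set $W$ omits $\mu$, then it lies in a half-plane with $\mu$ on its boundary, so some point of the disc is at distance at least $r$ from $W$. Hence, as soon as $m_a(N_\alpha,\cdot)<r$ on $K$, we have $\mu\in W_M(a)$ for every $M\in\M^{N_\alpha}(A)$. Thus $\mu\in\Psi_a(N_\alpha)$ eventually, and $\mu\in C$. So $C$ contains the interior of $K$, and therefore all of $K$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $X$ and $\Theta$ be as in Section 2, with every $\Theta(x)$ non-empty. Assume that, whenever $\Theta(x)$ has more than one point and $C\in\mathcal C(x)$, either $\Theta(x)\subseteq C$ or $\Theta(x)\cup C$ is contained in a line. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Theta$ has a continuous selection.
\item[(ii)] $\Theta'(x)\neq\varnothing$ for every $x$.
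\item[(iii)] For every $x$, the members of $\mathcal C(x)$ intersect pairwise.
\end{itemize}
When they hold, $\Theta'(x)$ is the set of values at $x$ of the continuous selections of $\Theta$.
\end{lemma}

\begin{proof}
Every continuous selection of $\Theta$ is a selection of $\Theta'$, so (i) implies (ii). Clearly (ii) implies (iii). Assume (iii). We claim that a closed disc $\Delta$ which meets every member of $\mathcal C(x)$ also meets $\Theta'(x)$.

If $\Theta(x)$ is a single point, this point lies in $\Delta$ and, by (iii), in every member of $\mathcal C(x)$. Otherwise, discard from $\mathcal C(x)$ the sets that properly contain $\Theta(x)$. This does not change the intersection. If only $\Theta(x)$ remains, there is nothing to prove. If another set remains, then $\Theta(x)$ is a non-degenerate segment, and all the remaining sets lie in the line $L$ that contains it. Together with $\Delta\cap L$ they form a family of pairwise intersecting compact intervals of $L$. Such a family has a common point, and the claim follows.

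Taking $\Delta$ large, we see that $\Theta'$ has non-empty compact convex values. Now let $\lambda\in\Theta'(x)$, and let $\Delta$ be a closed disc of positive radius centred at $\lambda$. Then $\Delta$ meets $\Theta(y)$ for all $y$ in some open neighbourhood $U$ of $x$. For $y\in U$ it therefore meets every member of $\mathcal C(y)$, and hence it meets $\Theta'(y)$. Thus $\Theta'$ is l.s.c. Michael's theorem, applied to $\Theta'$, gives (i) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magchar}]
Each of the three conditions implies that $\Psi_a$ has non-empty values. By Lemma \ref{lem:line}, we may then apply Lemma \ref{lem:select} to $\Psi_a$. The result follows from Theorem \ref{thm:known}.
\end{proof}

Next we compute the distance to $\mg(A)$. This solves \cite[Problem 3.10]{AGR}.

\begin{theorem}\label{thm:magdist}
For every $a\in A$,
\[
\ds(a,\mg(A))=\ds(M_A(a),Z(A))=\max_{N\in\Gl(A)}\,\min_{\lambda\in\C}\,m_a(N,\lambda).
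\]
In particular, $\mgbar(A)$ is the norm closure of $\mg(A)$.
\end{theorem}

\begin{proof}
The set $\EU(A)$ is a convex semigroup of linear contractions, it contains the identity, and it fixes $Z(A)$ pointwise. The function $a\mapsto\ds(M_A(a),Z(A))$ is therefore $1$-Lipschitz. It vanishes on $\mg(A)$, so it is at most $\ds(a,\mg(A))$. For the reverse inequality, take $\phi\in\EU(A)$ and $z\in Z(A)$, and put
\[
b:=a-\phi(a)+z.
\]
Then
\[
\frac1n\sum_{k=0}^{n-1}\phi^k(b)=\frac{a-\phi^n(a)}{n}+z\longrightarrow z,
\]
so $b\in\mg(A)$. Since $\|a-b\|=\|\phi(a)-z\|$, taking the infimum over $\phi$ and $z$ proves the first equality.

The minimum in the statement exists because $m_a(N,\lambda)\to\infty$ as $|\lambda|\to\infty$. It is an upper semicontinuous function of $N$ by Lemma \ref{lem:usc}, so it has a maximum $r$. Theorem \ref{thm:known} gives $\ds(M_A(a),Z(A))\geq r$. Let $s>r$. By Lemma \ref{lem:usc} and compactness, there are an open cover $U_1,\dots,U_n$ of $\Gl(A)$ and scalars $\lambda_j$ such that $m_a(\cdot,\lambda_j)<s$ on $U_j$. Take a subordinate partition of unity $(f_j)$, and define $z\in Z(A)$ by $\widehat z=\sum_j\lambda_jf_j$. By convexity, $m_a(N,\widehat z(N))<s$ for all $N$. Hence $\ds(z,M_A(a))\leq s$ by Theorem \ref{thm:known}.
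\end{proof}

We turn to the question of when $\mg(A)$ is closed. Call a positive element $e\in A$ \emph{singular} if it is non-invertible in every simple quotient of $A$, and put
\[
\Lambda(e):=\{N\in\Gl(A):\|e+M\|\geq1\text{ for all }M\in\M^N(A)\}.
\]
Call a set $S\subseteq\Gl(A)$ \emph{thin} if $S\cap\Lambda(e)$ is finite for every singular $e$. Finite sets are thin. So is the set of all $N$ for which $A/N$ has a character, since characters annihilate singular elements. In particular, the next theorem covers the algebras for which $\mg(A)=\mgbar(A)$ was obtained in \cite[Theorem 3.15]{AGR}.

\begin{theorem}\label{thm:magclosed}
Consider the following conditions:
\begin{itemize}
\item[(i)] $E$ is thin.
\item[(ii)] For all $a\in\mgbar(A)$ and $N\in\Gl(A)$, we have $\Psi_a(N)=\{\widehat z(N):z\in M_A(a)\cap Z(A)\}$.
\item[(iii)] $\mg(A)=\mgbar(A)$; equivalently, $\mg(A)$ is closed.
\end{itemize}
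Then (i) $\Longleftrightarrow$ (ii) $\Longrightarrow$ (iii). If $\ell^\infty$ is not a quotient $C^*$-algebra of $Z(A)$, then all three are equivalent.
\end{theorem}

The last hypothesis says that $\Gl(A)$ contains no homeomorphic copy of $\beta\N$. We prove two lemmas first, in a form that also serves for $\dx(A)$.

\begin{lemma}\label{lem:thin}
Let $a\in\mgbar(A)$, and let $(N_\alpha)$ be a net in a thin set $S$ converging to $N\in\Gl(A)$. Then $\ds(\lambda,\Psi_a(N_\alpha))\to0$ for every $\lambda\in\Psi_a(N)$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subnet, we may assume that these distances are bounded away from zero, so that $N_\alpha\neq N$ for all $\alpha$. The sets $\Psi_a(N_\alpha)$ are non-empty, so we may also assume that there are $\mu_\alpha\in\Psi_a(N_\alpha)$ converging to some $\mu\neq\lambda$. Replacing $a$ by $sa+t1$ for suitable scalars $s\neq0$ and $t$, we arrange that $\lambda=-3$ and $\mu=3$.

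Let $h=(a+a^*)/2$, so that $W_M(h)=\re W_M(a)$ for all $M$. By Lemma \ref{lem:usc} and \eqref{eq:offE}, $m_a(N_\alpha,\pm3)\to0$. Hence, eventually,
\[
[-2,2]\subseteq W_M(h)\qquad(M\in\M^{N_\alpha}(A)).
\]
The map $\Psi_h$ has non-empty values. By the selfadjoint case of \cite[Theorem 3.3]{AGR}, there is $z\in M_A(h)\cap Z(A)$, necessarily selfadjoint. Changing the signs of both $h$ and $z$ if needed, assume that $\widehat z(N)\leq0$. Then $\widehat z(N_\alpha)\leq1$ eventually.

The element $e:=(h-z)_+$ is singular, because $0\in W_M(h-z)$ for every $M$. By the above, $N_\alpha$ eventually lies in the finite set $S\cap\Lambda(e)$. This is impossible for a net in a Hausdorff space that converges to $N$ and never equals $N$.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $O\subseteq\Gl(A)$ be open, and suppose that $E\cap O$ is not thin. Then there are pairwise disjoint open sets $U_n\subseteq O$ and points $N_n\in U_n$ $(n\in\N)$ with the following property. For every $J\subseteq\N$ there is $a\in A$ such that, with $U_J=\bigcup_{n\in J}U_n$,
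\begin{itemize}
\item[(a)] $1\in\Psi_a(N)$ for $N\in U_J$, and $0\in\Phi_a(N)$ for $N\notin U_J$;
\item[(b)] $\Psi_a(N_n)=\{1\}$ for $n\in J$, and $\Psi_a(N_n)=\{0\}$ for $n\notin J$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a singular $e$ such that $E\cap O\cap\Lambda(e/4)$ is infinite. Since $W_M(e)=[0,\|e+M\|]$, this set is contained in
\[
O_1:=\{N\in O:m_e(N,4)<1\}.
\]
The set $O_1$ is open by Lemma \ref{lem:usc}, and $\|e+M\|>3$ whenever $M\in\M^N(A)$ and $N\in O_1$. Choose points $N_n\in E\cap O_1$ with pairwise disjoint open neighbourhoods $U_n\subseteq O_1$. (Two points of the infinite set $E\cap O_1$ have disjoint closed neighbourhoods. One of these omits infinitely many points of the set, and we continue in its complement.)

Define positive contractions by functional calculus:
\[
f:=(1-e)_+,\qquad u:=\min\{(e-1)_+,1\},\qquad p:=\min\{(e-2)_+,1\}.
\]
Then $uf=pf=0$, $up^{1/2}=p^{1/2}$ and $u^2\leq e$. As $e$ is singular, $f^2$ lies in no maximal ideal. So $1=\sum_jy_j^*f^2y_j$ for finitely many $y_j\in A$. The map
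\[
\theta(x):=\sum_jfy_jxy_j^*f
\]
is positive and preserves every ideal. Moreover $\tau\circ\theta=\tau$ for every tracial state $\tau$. We claim that
\begin{equation}\label{eq:zero}
b=ubu\quad\Longrightarrow\quad 0\in\Phi_{b-\theta(b)}(N)\text{ for all }N\in\Gl(A).
\end{equation}
All tracial states vanish at $b-\theta(b)$, so it remains to show that $0\in W_M(b-\theta(b))$ for each $M\in\M(A)$. Take a state $\omega$ that vanishes on $M$ and at $e$. Then $\omega(u^2)=0$, whence $\omega(b)=0$. The functional
\[
\sigma(x):=\omega(x)+\omega(\theta(uxu))
\]
is positive and non-zero, and it vanishes on $M$. Since $u\theta(b)u=0$, we get
\[
\sigma(b-\theta(b))=-\omega(\theta(b))+\omega(\theta(b))=0.
\]
Normalizing $\sigma$ proves \eqref{eq:zero}.

Put $h:=p-\theta(p)$. Since $p\theta(p)=0$, the positive part of $h$ is $p$. Thus $h\leq1$, and $1-h$ is non-invertible modulo $M$ whenever $M\in\M^N(A)$ and $N\in O_1$.

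For each $n$ choose distinct $M_n,M_n'\in\M^{N_n}(A)$. As $M_n+M_n'=A$, there is a positive contraction $c_n\in M_n$ with $1-c_n\in M_n'$. After multiplying $c_n$ by a central Urysohn function, we may also assume that $c_n\in N$ for all $N\notin U_n$. Given $J\subseteq\N$, define
\[
k_0:=\sum_{n\notin J}2^{-n}c_n,\qquad k_1:=\sum_{n\in J}2^{-n}c_n,\qquad b:=p^{1/2}(1+ik_0)p^{1/2},
\]
and
\[
a:=b-\theta(b)+i(1-h)^{1/2}k_1(1-h)^{1/2}.
\]
If $N\notin U_J$, then $k_1\in N$, so $0\in\Phi_a(N)$ by \eqref{eq:zero}. If $N\in U_J$, then $k_0\in N$, so
\[
1-a\equiv(1-h)^{1/2}(1-ik_1)(1-h)^{1/2}\pmod N.
\]
This element is non-invertible modulo every $M\in\M^N(A)$, and hence $1\in\Psi_a(N)$. This proves (a).

If $n\notin J$, then $a\equiv h$ modulo $M_n$, and $a\equiv(1+2^{-n}i)h$ modulo $M_n'$. Therefore
\[
\Psi_a(N_n)\subseteq\R\cap(1+2^{-n}i)\R=\{0\}.
\]
If $n\in J$, then $1-a\equiv1-h$ modulo $M_n$, and $1-a\equiv(1-2^{-n}i)(1-h)$ modulo $M_n'$. So $\Psi_a(N_n)\subseteq\{1\}$ in the same way. Together with (a), this gives (b).
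\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magclosed}]
The two forms of (iii) agree by Theorem \ref{thm:magdist}.

(i) $\Longrightarrow$ (ii). Let $a\in\mgbar(A)$ and $\lambda\in\Psi_a(N)$. Then $\ds(\lambda,\Psi_a(N_\alpha))\to0$ for nets $N_\alpha\to N$ inside $E$, by Lemma \ref{lem:thin}. The same holds for nets outside $E$, by Lemma \ref{lem:usc} and \eqref{eq:offE}. So $\Psi_a$ is l.s.c., and (ii) follows from Michael's theorem and Theorem \ref{thm:known}.

(ii) $\Longrightarrow$ (iii). This holds because $\Psi_a$ has non-empty values for $a\in\mgbar(A)$.

For the remaining assertions, suppose that $E$ is not thin, and apply Lemma \ref{lem:pin} with $O=\Gl(A)$. By (a) and Theorem \ref{thm:magdist}, all the elements it provides lie in $\mgbar(A)$.

First take $J=\N$, and let $N$ be a cluster point of $(N_n)$. Then $N$ lies in no $U_n$, so $0\in\Psi_a(N)$. By (b), every continuous selection of $\Psi_a$ has the value $1$ at $N$. Thus (ii) fails.

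Now suppose that (iii) holds. For every $J\subseteq\N$, a continuous selection of the corresponding $\Psi_a$ takes the value $1$ at $N_n$ for $n\in J$, and the value $0$ at $N_n$ for $n\notin J$. So the continuous extension of $n\mapsto N_n$ to $\beta\N$ is injective, and $\ell^\infty=C(\beta\N)$ is a quotient of $Z(A)$.
\end{proof}

The implication (iii) $\Longrightarrow$ (i) holds under no weaker hypothesis on the centre.

\begin{example}\label{ex:beta}
Let $X$ be any compact Hausdorff space that contains $\beta\N$. We construct $A$ with $Z(A)\cong C(X)$ such that $\mg(A)$ is closed but $E$ is not thin.

The set $K=\beta\N\setminus\N$ is closed and nowhere dense in $X$. It is an $F$-space, so disjoint cozero subsets of $K$ have disjoint closures \cite[Chapter 14]{GJ}. With $\mathcal O_2$ the Cuntz algebra, let
\[
A:=\{a\in C(X,M_2(\mathcal O_2)):a(x)\text{ is diagonal for all }x\in K\}.
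\]
Then $Z(A)=C(X)$, and we identify $\Gl(A)$ with $X$. The Glimm quotient at $x$ is $\mathcal O_2\oplus\mathcal O_2$ if $x\in K$, and $M_2(\mathcal O_2)$ otherwise. So $E=K$ and $Y=\varnothing$. If $q\in\mathcal O_2$ is a non-trivial projection, then $e=\mathrm{diag}(q,q)$ is singular and $\Lambda(e)=X$. Hence $E$ is not thin.

Suppose that $a\in\mgbar(A)\setminus\mg(A)$. By Theorem \ref{thm:magchar}, there are two nets converging to one point $x$ along which $\Psi_a$ has disjoint limits $C_1$ and $C_2$. We may assume that each net lies either inside $K$ or outside $K$. A limit along a net outside $K$ contains $\Psi_a(x)$, by Lemma \ref{lem:usc} and \eqref{eq:offE}. So at least one net lies in $K$, and $x\in K$. If the other lies outside $K$, replace it by the constant net $x$, which can only shrink its limit. Now both nets lie in $K$.

Choose disjoint open sets $O_j\supseteq C_j$ in $\C$, and put
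\[
g_j(y):=\min_{\lambda\notin O_j}m_a(y,\lambda)\qquad(y\in K,\ j=1,2).
\]
These functions are continuous, since $|m_a(y,\lambda)-m_a(y',\lambda)|\leq\|a(y)-a(y')\|$ for $y,y'\in K$. Also, $g_j(y)>0$ exactly when $\Psi_a(y)\subseteq O_j$. So the cozero sets of $g_1$ and $g_2$ are disjoint, and both have $x$ in their closure. This contradiction shows that $\mg(A)=\mgbar(A)$.
\end{example}

\section{The set $\dx(A)$ and its closure}

The three theorems of the previous section have counterparts for unitary averages, with $\Phi_a$ in place of $\Psi_a$.

\begin{theorem}\label{thm:dixchar}
For any $a\in A$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $a\in\dx(A)$.
\item[(ii)] $\Phi_a'(N)\neq\varnothing$ for every $N\in\Gl(A)$.
\item[(iii)] For every $N\in\Gl(A)$, we have $\Phi_a(N)\neq\varnothing$ and $\ds(\Phi_a(N_1),\Phi_a(N_2))\to0$ as $N_1,N_2\to N$.
\end{itemize}
When they hold, $\Phi_a'(N)=\{\widehat z(N):z\in D_A(a)\cap Z(A)\}$ for every $N$.
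\end{theorem}

\begin{proof}
Each condition implies that $\Phi_a$ has non-empty values. If $\Phi_a(N)$ has more than one point, then $N$ lies in the open set $\Gl(A)\setminus Y$, on which $\Phi_a=\Psi_a$. Lemma \ref{lem:line} therefore shows that $\Phi_a$ satisfies the hypothesis of Lemma \ref{lem:select}. Now apply that lemma and Theorem \ref{thm:known}.
\end{proof}

The next result solves \cite[Problem 4.9]{AGR}.

\begin{theorem}\label{thm:dixdist}
For every $a\in A$,
\[
\ds(a,\dx(A))=\ds(D_A(a),Z(A))=\max_{N\in\Gl(A)}\,\min_{\lambda\in\C}\,d_a(N,\lambda).
\]
In particular, $\dxbar(A)$ is the norm closure of $\dx(A)$.
\end{theorem}

\begin{proof}
Like $\EU(A)$, the set $\Av(A)$ is a convex semigroup of linear contractions that contains the identity and fixes the centre. Nothing else was used for the first equality in Theorem \ref{thm:magdist}. The proof of the second used Theorem \ref{thm:known}, Lemma \ref{lem:usc}, and the convexity, continuity and growth of $m_a$ in $\lambda$. All of these apply equally to $d_a$.
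\end{proof}

It was shown in \cite[Theorem 4.7]{AGR} that $\dx(A)=\dxbar(A)$ when $E\setminus Y$ is empty. Thinness is the condition that admits a converse.

\begin{theorem}\label{thm:dixclosed}
Consider the following conditions:
\begin{itemize}
\item[(i)] $E\setminus Y$ is thin.
\item[(ii)] For all $a\in\dxbar(A)$ and $N\in\Gl(A)$, we have $\Phi_a(N)=\{\widehat z(N):z\in D_A(a)\cap Z(A)\}$.
\item[(iii)] $\dx(A)=\dxbar(A)$; equivalently, $\dx(A)$ is closed.
\end{itemize}
Then (i) $\Longleftrightarrow$ (ii) $\Longrightarrow$ (iii). If $\ell^\infty$ is not a quotient $C^*$-algebra of $Z(A)$, then all three are equivalent.
\end{theorem}

\begin{proof}
Assume (i), and let $a\in\dxbar(A)$. Then $\Phi_a$ has non-empty values, and
\[
d_a(N,\lambda)=\ds(\lambda,\Phi_a(N))\qquad(N\notin E\setminus Y,\ \lambda\in\C).
\]
Indeed, if $N\in Y$, then all $\tau\in T_N$ take the same value at $a$ and this value lies in $\Psi_a(N)$, so both sides equal $|\lambda-\tau(a)|$. If $N\notin E\cup Y$, the formula is \eqref{eq:offE}.

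Now fix any $N\in\Gl(A)$ and $\lambda\in\Phi_a(N)$. By the formula and Lemma \ref{lem:usc}, $\ds(\lambda,\Phi_a(N_\alpha))\to0$ for nets $N_\alpha\to N$ outside $E\setminus Y$. For nets inside $E\setminus Y$, where $\Phi_a=\Psi_a$, this follows from Lemma \ref{lem:thin}. So $\Phi_a$ is l.s.c., and Michael's theorem and Theorem \ref{thm:known} give (ii). Clearly (ii) implies (iii).

Suppose that (i) fails, and apply Lemma \ref{lem:pin} with $O=\Gl(A)\setminus Y$. Since $\Phi_a=\Psi_a$ on $O$, statements (a) and (b) of the lemma hold with $\Phi_a$ throughout. In particular, the elements it provides lie in $\dxbar(A)$. For $J=\N$ and a cluster point $N$ of $(N_n)$, no continuous selection of $\Phi_a$ passes through $0\in\Phi_a(N)$, so (ii) fails. If (iii) holds, then varying $J$ embeds $\beta\N$ in $\Gl(A)$, exactly as in the proof of Theorem \ref{thm:magclosed}.
\end{proof}

The algebras of Example \ref{ex:beta} have $Y=\varnothing$, and so $\dx(A)=\mg(A)$. The hypothesis on the centre is therefore optimal in Theorem \ref{thm:dixclosed} as well.

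\begin{corollary}\label{cor:finite}
Suppose that $\ell^\infty$ is not a quotient $C^*$-algebra of $Z(A)$.
\begin{itemize}
\item[(i)] If $\mg(A)$ is closed, then so is $\dx(A)$.
\item[(ii)] Suppose also that $A$ has two orthogonal full positive elements, for instance that $A=M_n(B)$ with $n\geq2$. Then $\mg(A)$ is closed if and only if $E$ is finite, and $\dx(A)$ is closed if and only if $E\setminus Y$ is finite.
\end{itemize}
\end{corollary}

\begin{proof}
Subsets of thin sets are thin, which gives (i). For (ii), let $e$ be one of the two elements. It is singular because it is orthogonal to a full element. Writing $1=\sum_jy_j^*ey_j$, we see that $\inf_M\|e+M\|>0$. So $\Lambda(te)=\Gl(A)$ for large $t$, and every thin set is finite.
\end{proof}

Our last example shows that Theorems \ref{thm:magdist} and \ref{thm:dixdist} cannot be improved in the sense of Baire category.

\begin{example}\label{ex:meagre}
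We construct a separable unital $A$ such that $\mgbar(A)=\dxbar(A)$, and such that $\mg(A)$, and hence also $\dx(A)$, is meagre in this set.

Let $q_0$ be a projection of infinite rank and corank on $\ell^2$, and put
\[
D:=(\mathcal K(\ell^2)+\C q_0+\C1)\otimes\mathcal O_2,\qquad q:=q_0\otimes1
\]
(compare \cite[Example 4.8]{AGR}). The algebra $D$ has trivial centre, no tracial states and exactly two maximal ideals. The images of $q$ in the two simple quotients are $0$ and $1$.

Let $\Delta$ be the closed unit disc, and let $X$ be the one-point compactification of $\N\times\Delta$, with a compatible metric $\varrho$. Fix a sequence $(x_n)$ in $X$ all of whose tails are dense, and put
\[
P:=\{b\in C(X,M_2(\C)):b(\infty)\in\C1\}.
\]
Let $A$ consist of the bounded sequences $a=(a_n)$ in $M_2(\C)\otimes D$ such that
\[
\|a_n-\dot a(x_n)\otimes1\|\to0
\]
for some, necessarily unique, $\dot a\in P$. The map $a\mapsto\dot a$ is a $*$-homomorphism onto $P$. The centre of $A$ consists of the scalar sequences in $A$, and it is an extension of $C(X)$ by $c_0$. So the Glimm ideals are the kernels $N_n$ of the maps $a\mapsto a_n$, and the kernels of the maps $a\mapsto\dot a(x)$. The quotients by the latter are $M_2(\C)$ or $\C$, so $\Phi_a$ is never empty there. Hence
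\[
\Omega:=\mgbar(A)=\dxbar(A)=\{a\in A:\Psi_a(N_n)\neq\varnothing\text{ for all }n\}.
\]
The set $\Psi_a(N_n)$ depends only on $a_n$, and it is non-empty if $a_n\in M_2(\C)\otimes1$.

Let $V_j$ be the interior, relative to $\Omega$, of the set of $a\in\Omega$ for which some $\dot a(x)$ is normal with eigenvalues more than $1/j$ apart. We first show that $\bigcup_jV_j$ is dense in $\Omega$. Put
\[
w(\zeta):=\begin{pmatrix}1&\zeta\\0&0\end{pmatrix}\qquad(\zeta\in\Delta).
\]
Every $v\in C(\Delta,M_2(\C))$ sufficiently close to $w$ has a normal value with eigenvalues more than $1/2$ apart. To see this, apply the Riesz idempotent of $v(\zeta)$ for the eigenvalue near $1$ to the first basis vector. This gives a continuous eigenvector, and so a continuous orthonormal basis, uniformly close to the standard one, in which $v(\zeta)$ is upper triangular. The off-diagonal entry is uniformly close to $\zeta$, so it vanishes somewhere by Brouwer's theorem.

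Given $a\in\Omega$ and $\ep>0$, choose $l$ such that $\|\dot a(x)-\dot a(\infty)\|<\ep$ on $\{l\}\times\Delta$. Let $b\in P$ equal $\dot a(\infty)+\ep w$ on this disc and $\dot a$ elsewhere. Replace $a_n$ by $b(x_n)\otimes1$ for all $n\geq n_0$. For large $n_0$ the result is an element of $\Omega$ within $3\ep$ of $a$, and it lies in $V_j$ whenever $1/j<\ep/2$. This proves the density.

Next, let $F_{j,k}$ be the set of $a\in\Omega$ such that
\[
\ds(\Psi_a(N_n),\Psi_a(N_l))\leq1/j\quad\text{whenever }n,l\geq k\text{ and }\varrho(x_n,x_l)<1/k.
\]
This set is closed, because $m_a(N,\lambda)$ is jointly continuous in $a$ and $\lambda$, and $\Psi_a(N)$ is bounded by $\|a\|$. If $z\in M_A(a)\cap Z(A)$, then the scalars $z_n$ lie in $\Psi_a(N_n)$, and $z_n-\dot z(x_n)\to0$ with $\dot z$ uniformly continuous. Hence $\mg(A)\subseteq\bigcup_kF_{j,k}$ for each $j$, and so
\[
\mg(A)\subseteq\Big(\Omega\setminus\bigcup_jV_j\Big)\cup\bigcup_{j,k}(V_j\cap F_{j,k}).
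\]

It remains to show that $V_j\cap F_{j,k}$ is nowhere dense. As it is relatively closed in the open set $V_j$, it suffices to approximate each $a\in V_j$ by elements of $\Omega\setminus F_{j,k}$. For some $x$ we have $\dot a(x)=\lambda1+\mu r$, where $r$ is a rank one projection and $|\mu|>1/j$. Given $\ep>0$, choose distinct $n,l\geq k$ such that $\varrho(x_n,x_l)<1/k$ and both $a_n$ and $a_l$ are within $\ep$ of $\dot a(x)\otimes1$. Define $a'$ by changing just these two entries:
\[
a_n':=\lambda1+\mu\,r\otimes(1+i\ep q),\qquad a_l':=(\lambda+\mu)1-\mu\,(1-r)\otimes(1+i\ep q).
\]
For each of them, the two numerical ranges are non-parallel segments with a common endpoint. Thus $\Psi_{a'}(N_n)=\{\lambda\}$ and $\Psi_{a'}(N_l)=\{\lambda+\mu\}$. So $a'\in\Omega\setminus F_{j,k}$, while $\|a-a'\|\leq(1+|\mu|)\ep$.
\end{example}

\end{document}
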